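\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\gJ{{\mathfrak J}}
\def\gm{{\mathfrak m}}
\def\ga{{\mathfrak a}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\Sym{\mathop{\rm Sym}\nolimits}
\def\pr{\mathop{\rm pr}\nolimits}

\begin{document}

\title{\bf The range of positivity of\\ Legendrian Thom polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikosz, Pragacz and Weber found a one-parameter family of bases in which
Legendrian Thom polynomials have nonnegative coefficients. We enlarge the
range of the parameter in every codimension, and show that the new range is
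exact. The proof rests on the fact that a singularity class of codimension
$d$, with or without moduli, is defined by $(d+1)$-jets. We also determine
which coefficients are nonzero. Finally, among the Schubert bases given by a
nondecreasing sequence of parameters, we find all those in which every
Legendrian Thom polynomial is nonnegative. The list contains exceptional
bases attached to the singularities $A_k$, $E_6$, $E_8$ and $J_{10}$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find out how far the positivity of Legendrian
Thom polynomials extends. Pragacz and Weber \cite{PW} deduced the Schur
positivity of Thom polynomials of maps from the work of Fulton and Lazarsfeld
\cite{FL}. For Lagrangian and Legendrian Thom polynomials (see Kazarian
\cite{Ka}), positivity was proved by Mikosz, Pragacz and Weber
\cite{MPW1,MPW2}. Recently Feh\'er and Matszangosz \cite{FM} used expansions
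in $Q$-functions to study Thom series of function singularities, and computed
many new examples. As far as we know, the positivity theorem of \cite{MPW2}
has not been sharpened before.

That theorem \cite[Theorems 8 and 10]{MPW2} concerns the expansion
$$
\cT^\Sigma=\sum_I\gamma_I\,[\Omega_I]
$$
of the Thom polynomial of a Legendre singularity class $\Sigma$ of codimension
$d$ in the Schubert classes of a Lagrange Grassmann bundle. It says that each
$\gamma_I$ is a polynomial with nonnegative coefficients in two variables
$v_1,v_2$. Fixing their ratio gives a basis of Legendrian characteristic
classes, and so all the bases with $v_1,v_2\ge0$ are positive.

Our main result is that each $\gamma_I$ has nonnegative coefficients already
in the variables
$$
v_2\qquad\hbox{and}\qquad v_2+(d-2)v_1\,,
$$
and that this is optimal: {\it for $d\ge2$, a basis of the family is positive
on all classes of codimension $d$ if and only if both these quantities are
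nonnegative} (Theorem \ref{range}). The range of \cite{MPW2} is the limit of
these ranges as $d\to\infty$. A finer statement, Theorem \ref{main}, also
gives upper bounds for the coefficients, a question raised in
\cite[Sect.~9]{MPW2}.

The key technical result is Theorem \ref{loewy} in Section \ref{jets}. It
implies that a class of codimension $d$ is defined by $(d+1)$-jets of
functions. For a single orbit this is classical finite determinacy \cite{Ma}.
For classes with moduli the classical bounds are far too weak: a general germ
of corank $r$ has Milnor number $2^r$, while $d=r(r+1)/2$. (For bounds on
multiplicities in terms of codimension, see Pukhlikov \cite{Pu}.) Our proof
uses Skoda's theorem on multiplier ideals.

In Section \ref{nonzero}, we determine which $\gamma_I$ are nonzero. The
answer can be read off from the corank and the Lagrangian Thom polynomial
(Theorem \ref{support}).

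In Section \ref{several}, we consider the full family of Schubert bases, which
depends on a sequence of parameters. Theorem \ref{class} lists all
nondecreasing sequences which are positive in every codimension at once.
Besides the expected cone, the list contains exceptional families attached to
$x_1^a$ and to $x_1^3+x_2^4$, $x_1^3+x_2^5$, $x_1^3+x_2^6$. We do not classify
sequences which are not monotone, and for nonconstant sequences in a fixed
codimension we give only a sufficient condition.

Section \ref{examples} contains some examples.

\section{Pairs of Lagrangian submanifolds and functions}

We follow \cite[Sect.~2]{MPW2}. Let $W$ be a complex vector space with basis
$e_1,\dots,e_n$ and coordinates $x_1,\dots,x_n$, and let $\xi$ be a line.
Let $LG$ be the Lagrangian Grassmannian of $V=W\oplus(W^*\otimes\xi)$. Points
of $V$ are written $(x,p)$, and $\Gamma_f\subset V$ denotes the graph of $df$.
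Set
$$
J=\bigoplus_{j=3}^{k+1}\Sym^j(W^*)\otimes\xi\,,\qquad \gJ=LG\times J\,.
$$
A point $(L,f)\in\gJ$ stands for the jet of the pair $(L,\Gamma_f)$. A {\it
Legendre singularity class} is a closed algebraic subset $\Sigma\subset\gJ$
invariant under contactomorphisms of $V\oplus\xi$, which act on the Legendrian
lifts of pairs. Symplectomorphisms of $V$ lift to contactomorphisms. We assume
that $\Sigma$ has pure codimension $d\ge1$; stability is not needed. We may
increase $k$ freely, replacing $\Sigma$ by its preimage.

Let $G$ be the conformal symplectic group of $V$, and let $P\subset G$ be the
stabilizer of $W$. The connected group $P$ acts on $J$, and its diagonal
action on $\gJ$ preserves $\Sigma$. Its orbits in $LG$ are the sets of
constant {\it corank} $\dim(L\cap W)$.

Every $L\in LG$ is uniquely of the form
$$
L(K,q)=\{(x,p):\ x\in K,\ p|_K=-dq(x)\}\,,
$$
where $K\subset W$ is a subspace and $q$ is a quadratic form on $K$. We have
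$L\cap W=\ker q$. Let $\gm_r$ be the maximal ideal of germs in
$x_1,\dots,x_r$, and let $E_r=\gm_r^2/\gm_r^{k+2}$. We identify $E_n$ with an
open subset of $\gJ$, so that $q+f$ corresponds to $(L(W,q),f)$. Set
$$
\Sigma_n=\Sigma\cap E_n\,,\qquad
\Sigma_r=\{h\in E_r:\ h+x_{r+1}^2+\dots+x_n^2\in\Sigma_n\}\,.
$$

\begin{lemma}\label{red}
The sets $\Sigma_r$ are invariant under changes of coordinates. If
$\dim K=r$, then $(L(K,q),f)\in\Sigma$ if and only if $q+f|_K\in\Sigma_r$.
\end{lemma}

\proof Put $\tau_g(x,p)=(x,p+dg(x))$. The symplectomorphism $\tau_q$ takes
$(L(W,q),\Gamma_f)$ to $(W,\Gamma_{q+f})$. Cotangent lifts of coordinate
changes preserve $W$, and the first assertion follows.

Now choose linear coordinates $x=(x',x'')$ with $K=\{x''=0\}$, and regard $q$
and $f|_K$ as functions of $x'$. Put $h=q+f|_K$. The map $\tau_{h-f}$ takes
$(L(K,q),\Gamma_f)$ to $(\{x''=0,\,p'=0\},\Gamma_h)$. The shear
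$x''\mapsto x''-p''/2$ takes this pair to $(\Gamma_{-Q},\Gamma_h)$, where
$Q=\sum(x_i'')^2$. Finally $\tau_Q$ gives $(W,\Gamma_{h+Q})$. \qed

Conversely, the classification of Legendrian pairs agrees with the stable
contact classification of functions (see \cite{AGV,Ka}). Let $\cK$ be the
contact group, generated by changes of coordinates and multiplications by
units. Then a $\cK$-invariant subvariety $X\subset\gm_r^3/\gm_r^{k+2}$ defines
a stable Legendre singularity class $\Sigma[X]$, namely the closure of the set
of pairs of corank $r$ with residual germ in $X$. It satisfies
$\Sigma[X]_r=X$. For $r=1$ and $X=\gm_1^{d+2}/\gm_1^{k+2}$ we get the class
$A_{d+1}$, of codimension $d$.

\section{Cell decompositions and the coefficients}

We identify strict partitions $I\subset\rho=(n,\dots,1)$ with subsets of
$\{1,\dots,n\}$, and write $\ell(I)$ for the number of parts. Let
$W_i=\langle e_1,\dots,e_i\rangle$. Let $C_I$ be the set of those $L(K,q)$ for
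which $K$ has a basis of the form
\begin{equation}\label{cell}
e_i+\sum_{j<i,\ j\notin I}c_{ji}e_j\qquad(i\in I)\,.
\end{equation}
This is an affine space of dimension $|I|$; call its origin $L_I$. The $C_I$
are the orbits of the Borel subgroup $B^-\subset G$ preserving $W^*\otimes\xi$
and the flag $W_\bullet$ in the quotient. The opposite Borel subgroup $B^+$
lies in $P$. We put $\Omega_I=\overline{B^+L_I}$. Up to reversing the order of
the basis, these are the two decompositions of \cite[Sect.~5]{MPW2}.

Let $T$ be the diagonal torus of $GL(W)\times GL(\xi)$. Denote by $u$ the
weight of $\xi$ and by $y_i$ that of $x_i$. The monomial $x^\beta\in J$ has
weight
$$
w_\beta=u+\beta_1y_1+\dots+\beta_ny_n\,.
$$
The classes $[\Omega_I]$, which are factorial $Q$-functions \cite{Ik}, form a
basis of $H_T^*(LG)=H_T^*(\gJ)$ dual to the basis $[\overline{C_I}]$. Write
$$
[\Sigma]=\sum_I\gamma_I\,[\Omega_I]\,,\qquad
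\gamma_I\in\Z[u,y_1,\dots,y_n]\,,\qquad\deg\gamma_I=d-|I|\,.
$$
The expansion of \cite{MPW2} is obtained by setting all $y_i$ equal to $y$,
with
\begin{equation}\label{v}
v_1=y\,,\qquad v_2=u+3y\,.
\end{equation}
In this case we write
$$
w_j=u+jy=v_2+(j-3)v_1\,,\qquad \gamma_I=\sum\gamma_{I,a,b}\,v_1^av_2^b\,.
$$
The integers $\gamma_I$ with $|I|=d$ are the coefficients of the
$\widetilde Q_I$ in the Lagrangian Thom polynomial.

Put $Y_I^\circ=\Sigma\cap(C_I\times J)$ and
$Y_I=\Sigma\cap(\overline{C_I}\times J)$, and let $\pr:\gJ\to J$ be the
projection. The next lemma is a form of Kleiman's transversality argument
\cite{Kl}; compare \cite[Theorem 5]{MPW2}.

\begin{lemma}\label{trans}
The set $Y_I^\circ$ is empty or of pure codimension $d$ in $C_I\times J$. It
is dense in $Y_I$, and $\gamma_I=\pr_*[Y_I]$. If $\Sigma$ is irreducible and
$\kappa$ is the least corank occurring in $\Sigma$, then $Y_I$ is empty for
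$\ell(I)<\kappa$, and is nonempty and irreducible for $\ell(I)\ge\kappa$.
\end{lemma}

\proof The multiplication $P\times B^-\to G$ is a bundle over an open subset
of $G$, with connected fiber $P\cap B^-$. The map $G\to LG$, $g\mapsto gL_I$,
is also a bundle with connected fiber. Hence the map
$$
P\times B^-\times J\to\gJ\,,\qquad(g,b,f)\mapsto g\cdot(bL_I,f)
$$
is smooth, and the preimage of an irreducible variety is irreducible or empty.
The preimage of $\Sigma$ is $P\times\{(b,f):(bL_I,f)\in Y_I^\circ\}$. So the
scheme $Y_I^\circ$ is reduced and of pure codimension $d$, and it is
irreducible or empty when $\Sigma$ is irreducible.

Since this holds for all cells, the intersection $Y_I$ is proper and has no
component over $\overline{C_I}\setminus C_I$. Thus
$[\Sigma]\cdot[\overline{C_I}\times J]=[Y_I]$, and duality gives the formula.
Finally, the coranks occurring in $C_I$ are $0,\dots,\ell(I)$. \qed

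We shall use Gr\"obner degeneration in the following form
\cite[Ch.~8]{MS}. Let a torus act on a vector space with coordinates $z_\beta$
and weights $w_\beta$, and let $Z$ be an invariant subvariety of codimension
$m$. Then
\begin{equation}\label{grob}
[Z]=\sum_S n_S\prod_{\beta\in S}w_\beta\,,\qquad n_S>0\,,\quad |S|=m\,,
\end{equation}
where the subspaces $\{z_\beta=0,\ \beta\in S\}$ are the $(\dim Z)$-dimensional
components of an initial scheme of $Z$. For each such $S$, the $z_\beta$ with
$\beta\notin S$ are algebraically independent on $Z$. Indeed, the initial
monomial of a relation among them would vanish on the subspace.

\begin{example}\rm
Let $\Sigma=\Sigma[X]$ with $X\subset\gm_r^3/\gm_r^{k+2}$, and let
$[X](u;y_1,\dots,y_r)$ be the equivariant class of $X$ in this space. Take
$I=(i,i-1,\dots,i-r+1)$. By Lemma \ref{red}, $Y_I$ is the set of
$(L(K,0),f)$ with $K\in Gr(r,W_i)$ and $f|_K\in X$. Localization on the
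Grassmannian gives
\begin{equation}\label{loc}
\gamma_I=\sum_{S\subset\{1,\dots,i\},\ |S|=r}\
\frac{[X](u;y_S)}{\prod_{a\in S,\ b\le i,\ b\notin S}(y_a-y_b)}\,.
\end{equation}
In particular, for $A_{d+1}$ the coefficient $\gamma_{(i)}$ is a divided
difference:
\begin{equation}\label{Ak}
\gamma_{(i)}=\Pi_d[y_1,\dots,y_i]\,,\qquad\hbox{where}\quad
\Pi_d(y)=\prod_{j=3}^{d+1}(u+jy)\,.
\end{equation}
\end{example}

\section{The order of jets defining a singularity class}\label{jets}

Write $\gm=\gm_n$, and let $(\partial f)$ be the Jacobian ideal of $f$. By
Nakayama's lemma, the inclusion $\gm^s\subset(\partial f)$ is equivalent to
$\gm^s\subset(\partial f)+\gm^{s+1}$. So it is a constructible condition on
the $(s+1)$-jet of $f$.

\begin{theorem}\label{loewy}
For $s\ge1$, the set of $f\in\gm^2/\gm^{s+2}$ with
$\gm^s\not\subset(\partial f)$ has codimension at least $s$.
\end{theorem}

The bound is attained by $A_{s+1}$. We need Skoda's theorem
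\cite[Theorem 9.6.21]{Lz}: for a nonzero ideal $\ga$ on $\C^n$, the multiplier
ideal of $\ga^n$ is contained in $\ga$. Explicitly, on a log resolution of
$\ga$ let $\nu_D$ be the order of $\ga$ along a prime divisor $D$, and let
$\alpha_D-1$ be the order of the Jacobian determinant. If
${\rm ord}_D\,h>n\nu_D-\alpha_D$ for all $D$, then $h\in\ga$.

\medskip

\noindent{\bf Proof of Theorem \ref{loewy}.} Regard jets as polynomials. Let
$S$ be a smooth irreducible locally closed subvariety of the set in question.
The ideals $\ga_f=(\partial f)+\gm^{s+1}$, $f\in S$, define an ideal $\ga$ on
$S\times\C^n$. Take a log resolution of $\ga\cdot\gm$. After shrinking $S$,
the resolution and all strata of its normal crossing divisor are smooth over
$S$, and it induces a log resolution of $\ga_f\cdot\gm$ for every $f\in S$.

Fix $f\in S$. Since $\gm^s\not\subset\ga_f$, Skoda's theorem gives a component
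$D$ of the divisor such that
\begin{equation}\label{skoda}
s\delta+\alpha\le n\nu\,,
\end{equation}
where $\delta={\rm ord}_D\,\gm$, $\nu=\nu_D$ and $\alpha=\alpha_D$. Here
$\nu>0$, so $D$ lies over the origin and $\delta\ge1$. Also
$\nu\le(s+1)\delta$.

Near a general point of $D$ over $f$, choose analytic coordinates
$(\sigma,t,z_2,\dots,z_n)$, where $\sigma\in S$ and $D=\{t=0\}$. Write the
resolution as $(\sigma,t,z)\mapsto(\sigma,x(\sigma,t,z))$. Then
\begin{equation}\label{div}
x\equiv0\pmod{t^\delta}\,,\qquad(\nabla\sigma)(x)\equiv0\pmod{t^\nu}\,,
\end{equation}
where $\nabla\sigma$ is the gradient of the polynomial $\sigma$. These
congruences are preserved by $t\partial_t$, by the $\partial_{z_i}$ and by
derivatives in $\sigma$. We differentiate them, and then restrict to the arc
$\sigma=f$, $z=0$. Along this arc $x=t^\delta v+\cdots$, with $v\neq0$.

Let $R=\C\{t\}$, let $H$ be the Hessian matrix of $f$ along the arc, and put
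$$
M=t^{-\delta}\,(t\partial_tx,\partial_{z_2}x,\dots,\partial_{z_n}x)\,,\qquad
\Lambda=t^\delta HR^n+t^\nu R^n\,.
$$
The matrix $M$ has entries in $R$, and its determinant has order
$\alpha-n\delta$. By (\ref{div}), $t^\delta HM\equiv0\pmod{t^\nu}$. Hence
$t^\delta H$ induces a surjection $R^n/MR^n\to\Lambda/t^\nu R^n$. With
(\ref{skoda}), this gives
\begin{equation}\label{length}
\dim R^n/\Lambda\ \ge\ n\nu-(\alpha-n\delta)\ \ge\ (s+n)\delta\,.
\end{equation}
Differentiating (\ref{div}) along $g\in T_fS$, we get
$(\nabla g)(x)+H\,\partial_gx\in t^\nu R^n$ and $\partial_gx\in t^\delta R^n$.
Therefore
\begin{equation}\label{tang}
(\nabla g)(x)\in\Lambda\qquad\hbox{for all }g\in T_fS\,.
\end{equation}

Let $\Lambda_i=\{w\in\C^n:t^iw\in\Lambda+t^{i+1}R^n\}$, and let $c_i$ be its
codimension. The sequence $c_i$ is nonincreasing, vanishes for
$i\ge(s+1)\delta$, and has sum $\dim R^n/\Lambda$. So (\ref{length}) gives
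$$
(s+n)\delta\le\delta\,(c_0+c_\delta+\dots+c_{s\delta})\,.
$$
Since $c_0\le n$, we obtain $c_\delta+c_{2\delta}+\dots+c_{s\delta}\ge s$.

Suppose that $g\in T_fS$ has lowest homogeneous term $h$, of degree $a+1$.
Then $(\nabla g)(x)\equiv t^{a\delta}(\nabla h)(v)\pmod{t^{a\delta+1}}$, and so
$(\nabla h)(v)\in\Lambda_{a\delta}$ by (\ref{tang}). The map
$h\mapsto(\nabla h)(v)$ from forms of degree $a+1$ to $\C^n$ is surjective.
Hence the associated graded space of $T_fS$ has codimension at least
$c_{a\delta}$ in degree $a+1$. Summing over $a=1,\dots,s$ proves the theorem.
\qed

For $j\ge3$, write $J=J_{<j}\oplus J_{\ge j}$ according to degree, and let
$\pi_j:\gJ\to LG\times J_{<j}$ be the projection.

\begin{corollary}\label{fibers}
Every component of every nonempty fiber of $\pi_j|_\Sigma$ has codimension at
most $\varepsilon_j=\max(0,d+2-j)$ in $J_{\ge j}$. In particular, $\Sigma$ is
the preimage of a subset of $LG\times J_{<d+2}$.
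\end{corollary}

\proof Let $\Sigma'$ be a component of $\Sigma$. By semicontinuity of fiber
dimension, it suffices to treat the general fiber of $\pi_j|_{\Sigma'}$. Its
codimension is $d-d'$, where $d'$ is the codimension of $\pi_j(\Sigma')$. We
are done if $d'\ge j-2$.

Suppose that $d'<j-2$. The set $\Sigma'\cap E_n$ is dense in $\Sigma'$ (Lemma
\ref{trans} for $I=\rho$). It is invariant under the connected group of
coordinate changes. By Theorem \ref{loewy} with $s=j-2$, its general member
$h$ satisfies $\gm^{j-2}\subset(\partial h)$. The tangent space at $h$ contains
$\gm\cdot(\partial h)$, and hence $J_{\ge j}$. By generic smoothness, the
general fiber is all of $J_{\ge j}$. \qed

\section{The exact range of the parameter}

\begin{theorem}\label{main}
Let $\Sigma$ be a Legendre singularity class of codimension $d$, and let
$m=d-|I|\ge0$. Then $\gamma_I$ is a linear combination, with nonnegative
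integer coefficients, of products
$$
w_{\beta^1}w_{\beta^2}\cdots w_{\beta^m}\qquad\hbox{with}\qquad
3\le|\beta^i|\le|I|+i+1\,.
$$
In particular, only monomials of degree at most $d+1$ occur.
\end{theorem}

\proof By Lemma \ref{trans}, $\gamma_I$ is a nonnegative combination of classes
$[Z]$, where $Z\subset J$ has codimension $m$ and is the image of a component
$Y$ of $Y_I$. Let $S$ be a set occurring in (\ref{grob}) for $Z$, and fix
$j\ge3$.

The set $Y_I$ is a union of fibers of $\pi_j|_\Sigma$. So, by Corollary
\ref{fibers}, a general point of $Y$ lies on a subvariety of $Y$ which is
contained in a fiber of $\pi_j$ and has codimension at most $\varepsilon_j$
there. This subvariety embeds in a fiber of $Z\to J_{<j}$. Hence the image of
$Z$ in $J_{<j}$ has codimension at least $m-\varepsilon_j$. The coordinates
outside $S$ are algebraically independent on $Z$, so $S$ has at least
$m-\varepsilon_j$ elements of degree less than $j$. Thus it has at most
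$\varepsilon_j$ elements of degree at least $j$.

Order $S=\{\beta^1,\dots,\beta^m\}$ by degree and take $j=|\beta^i|$. We get
$1\le m-i+1\le\varepsilon_j$, that is, $j\le d+1-m+i=|I|+i+1$. \qed

\begin{theorem}\label{range}
Let $d\ge2$, and use the variables (\ref{v}). For every Legendre singularity
class of codimension $d$, each $\gamma_I$ is a polynomial with nonnegative
rational coefficients in $v_2$ and $v_2+(d-2)v_1$. If $n\ge d$, then the
following conditions on a real pair $(v_1,v_2)$ are equivalent:
\begin{itemize}
\item[(a)] $\gamma_I(v_1,v_2)\ge0$ for all $I$ and all classes of
codimension $d$;
\item[(b)] $\gamma_I(v_1,v_2)\ge0$ for all $I$ and the class $A_{d+1}$;
\item[(c)] $v_2\ge0$ and $v_2+(d-2)v_1\ge0$.
\end{itemize}
\end{theorem}

\proof For $3\le j\le d+1$, the weight $w_j$ is a convex combination of
$w_3=v_2$ and $w_{d+1}=v_2+(d-2)v_1$. So Theorem \ref{main} gives the first
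assertion, and shows that (c) implies (a). Clearly (a) implies (b).

Assume (b). With all $y_i$ equal to $y$, formula (\ref{Ak}) says that
$$
\Pi_d(y+s)=\sum_{i=1}^d\gamma_{(i)}\,s^{i-1}\,.
$$
The leading coefficient is positive, so this polynomial is positive for $s>0$.
Hence none of the roots $-u/j$ of $\Pi_d$ exceeds $y$, which gives (c). \qed

Note that $w_\beta$ is a convex combination of the $u+|\beta|y_i$. So in
codimension $d$ we also have $\gamma_I(u;y_1,\dots,y_n)\ge0$ whenever
$u+3y_i\ge0$ and $u+(d+1)y_i\ge0$ for all $i$.

\begin{corollary}\label{bounds}
Let $m=d-|I|\ge0$, and let ${\rm e}_a$ be the elementary symmetric function.
Then
$$
\gamma_{I,a,m-a}\ \le\ {\rm e}_a(|I|-1,\,|I|,\,\dots,\,d-2)\cdot\gamma_{I,0,m}\,.
$$
Equality holds for $A_{d+1}$ and $I=(1)$.
\end{corollary}

\proof Each product in Theorem \ref{main} contributes $1$ to $\gamma_{I,0,m}$,
and it is bounded coefficientwise by $\prod_{i=1}^m(v_2+(|I|+i-2)v_1)$. The
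last assertion is (\ref{Ak}). \qed

\section{Which coefficients are nonzero}\label{nonzero}

Let $U_I\subset E_n$ be spanned by the monomials of the shifted diagram of $I$:
$$
x_ax_b\,,\qquad 1\le a\le\ell(I)\,,\quad a\le b<a+I_a\,.
$$
We also regard $U_I$ as a subset of $LG$, via $q\mapsto L(W,q)$. Part (a) of
the next theorem follows the tangent space method of Belkale \cite{Be} and
Purbhoo and Sottile \cite{PS}.

\begin{theorem}\label{support}
Let $\Sigma$ be irreducible, of codimension $d$ and least corank $\kappa$.
\begin{itemize}
\item[(a)] We have $\gamma_I\ne0$ if and only if $\ell(I)\ge\kappa$ and
$U_I\cap T_h\Sigma_n=0$ for general $h\in\Sigma_n$.
\item[(b)] Let $n\ge d$. Then $\gamma_I\ne0$ if and only if $\ell(I)\ge\kappa$
and $I\subset I'$ for some $\widetilde Q_{I'}$ occurring in the Lagrangian Thom
polynomial of $\Sigma$.
\item[(c)] If $\gamma_I\ne0$, then $\gamma_I(v_1,v_2)>0$ whenever $v_2>0$ and
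$v_2+(d-2)v_1>0$. For $d\ge3$, the coefficients of $\gamma_I$ in these two
variables form a log-concave sequence without internal zeros.
\end{itemize}
\end{theorem}

\proof By Lemma \ref{trans}, we may assume that $\ell(I)\ge\kappa$, so that
$Y_I$ is irreducible. A nonempty invariant subvariety of $J$ has nonzero
class, by (\ref{grob}). So $\gamma_I\ne0$ if and only if $\pr|_{Y_I}$ is
generically finite.

(a) The functions $x_i$ ($i\in I$) and $p_j$ ($j\notin I$) are coordinates on
$L_I$. The points of $C_I$ are the graphs over $L_I$ generated by the
quadratic forms $q+\sum c_{ji}x_ip_j$, with $c_{ji}$ as in (\ref{cell}). List
first the $x_i$ with $i$ decreasing, and then the $p_j$ with $j$ increasing.
In this order, the monomials of these forms fill the shifted diagram of $I$.
Hence there is $g_I\in G$ with $g_IW=L_I$ and $g_IU_I=C_I$.

The variety $\cY=\{(g,f)\in G\times J:(gW,f)\in\Sigma\}$ is irreducible, and
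$P$ acts on it diagonally. Call $(g,f)\in\cY$ {\it good} if $gW$ is an isolated
point of
$$
\{L\in gU_I:\ (L,f)\in\Sigma\}\,.
$$
The good points form an open $P$-invariant subset. Consider the two subsets of
$\cY$ given by $g\in B^-g_I$, and by $g=\tau_q$ for some quadratic form $q$ on
$W$. Both are nonempty and have open $P$-saturation. So one of them contains a
good point if and only if the other does.

For the first subset, this means that $Y_I^\circ\to J$ is generically finite.
For the second, it means that $\Sigma_n\to E_n/U_I$ is generically finite. By
generic smoothness, the latter is the condition in (a).

(b) If $I\subset I'$ then $U_I\subset U_{I'}$, so the ``if'' part follows from
(a). For the converse, let $\gamma_I\neq0$ and $|I|<d$. It suffices to find
$I'\supset I$ with $|I'|=|I|+1$ and $\gamma_{I'}\ne0$.

The variety $Z=\pr(Y_I)$ is a proper subset of $J$, invariant under the Borel
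subgroup of $GL(W)$ which fixes $W_\bullet$. Since $I_1<n$, Lemma \ref{red}
shows that $Z$ is invariant under adding elements of $J$ divisible by $x_n$.
The $GL(W)$-translates of these elements span $J$, so $Z$ is not
$GL(W)$-invariant. Hence $\dim P'Z=\dim Z+1$ for some minimal parabolic
subgroup $P'\subset GL(W)$ containing this Borel subgroup. Then $P'$ does not
preserve $\overline{C_I}$, so $P'\overline{C_I}=\overline{C_{I'}}$ with
$I'\supset I$ and $|I'|=|I|+1$. Now $\pr(Y_{I'})\supset P'Z$ has dimension at
least $\dim Y_I+1=\dim Y_{I'}$. Therefore $\gamma_{I'}\ne0$.

(c) The first assertion follows from Theorem \ref{main}. For the second,
$\gamma_I$ is a multiple of the class of the irreducible variety $\pr(Y_I)$,
and we may take $k=d$ by Corollary \ref{fibers}. Give the coefficient of
$x^\beta$ the bidegree $(d+1-|\beta|,\,|\beta|-3)\in\N^2\setminus\{0\}$. Then
the class is the multidegree of $\pr(Y_I)$, in the variables $w_3/(d-2)$ and
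$w_{d+1}/(d-2)$. Cid-Ruiz, Li and Matherne \cite[Sect.~3]{CLM} proved that the
multidegree of a prime ideal in a positive multigrading is a covolume
polynomial. The coefficients of such a polynomial in two variables are
log-concave without internal zeros. \qed

\section{Bases with several parameters}\label{several}

We now let the $y_i$ differ. As in \cite[Sect.~8]{MPW2}, specializing $u\ne0$
and the $y_i$ to real multiples of one variable $t$ turns the classes
$[\Omega_I]\,t^m$ into a basis of Legendrian characteristic classes. The
coefficients of $\cT^\Sigma$ in this basis are the values of the $\gamma_I$.
Call a real sequence $(u;y_1,y_2,\dots)$ {\it positive} if
$\gamma_I(u;y_1,\dots,y_n)\ge0$ for all $n$, all $\Sigma$ and all $I$.

\begin{theorem}\label{class}
A sequence with $y_1\le y_2\le\cdots$ is positive if and only if one of the
following holds:
\begin{itemize}
\item[(i)] $y_1\ge0$ and $u+3y_1\ge0$;
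\item[(ii)] $u>0$, $y_1=-u/a$ for an integer $a\ge3$, and $y_2\ge0$;
\item[(iii)] $u>0$, $y_1=-u/3$, $y_2=-u/b$ with $b\in\{4,5,6\}$, and
$y_3\ge0$.
\end{itemize}
\end{theorem}

Positivity in case (i) is essentially contained in \cite[Theorem 5]{MPW2}. In
the other two cases $J$ has negative weights, so the global generation
assumed there fails.

When $u$ and the $y_i$ are rational, a positive multiple of them defines a
one-parameter subgroup $\lambda$ of $T$. We then write
$J=J_+\oplus J_0\oplus J_-$ according to the sign of $w_\beta$, and put
$J^{\ge}=J_+\oplus J_0$ and $J^{\le}=J_0\oplus J_-$. Before proving the
theorem, we construct classes with a negative coefficient.

\begin{lemma}\label{neg}
Let $3\le a<b$ be integers with $1/a+1/b<1/2$, and let $k\ge ab$. There is a
$\cK$-invariant subvariety $X\subset\gm_2^3/\gm_2^{k+2}$, consisting of germs
of multiplicity at least $a$, such that $[X](1;-1/a,-1/b)<0$.
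\end{lemma}

\proof Take $n=2$ and $(u;y_1,y_2)=(1;-1/a,-1/b)$. The vectors of positive
weight in the Lie algebra of $\cK$ are spanned by the $x_2^j\partial_1$ with
$1\le j<b/a$. They generate a group $U$ of substitutions
$x_1\mapsto x_1+\phi(x_2)$. The vectors of nonpositive weight span the Lie
algebra of a connected algebraic subgroup $H$ preserving $J^\le$. The linear
parts of its elements are triangular, so $H$ is solvable.

For general $f\in J_0$, the differential of $H\times J_0\to J^\le$ at $(1,f)$
has image in $J_0+(\partial f)$. The Hessian determinant of $f$ is nonzero
modulo $(\partial f)$, and has weight $2/a+2/b-1<0$. So it is not in this
image, and $HJ_0$ is not dense in $J^\le$. By the Lie--Kolchin theorem, the
ideal of $HJ_0$ contains a nonzero semi-invariant. Hence there is an
irreducible $H$-invariant hypersurface $Y\subset J^\le$ containing $J_0$.

Put $X=\overline{\cK Y}$. Then $\dim X\le\dim Y+\dim U$. A general element of
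$J^\le$ is semiquasihomogeneous. So all elements of $J^\le$, and hence of $X$,
have multiplicity at least $a$ and Milnor number $\mu\ge(a-1)(b-1)$.

Let $f_0=x_1^a+x_2^b$. Let $J'\supset J^\le$ be spanned by the monomials of $J$
other than $x_1^{a-1}x_2^j$, $1\le j<b/a$. The map $U\times J'\to J$ is \'etale
at $(1,f_0)$. So near $f_0$ the intersection $X\cap J'$ is proper, of pure
dimension $\dim X-\dim U$. It contains $Y$, so this dimension is $\dim Y$.

We claim that $X\cap J'\subset J^\le$ near $f_0$. Otherwise take a sequence in
$X\cap J'$ which tends to $f_0$ and has nonzero $J_+$-components. Rescale its
terms by $\lambda(t)$, with $t\to\infty$, so that these components have norm
one. A subsequence converges to some $f=f_0+g\in X\cap J'$ with
$0\ne g\in J_+$.

The polynomial $f$ is monic of degree $a$ in $x_1$, has no term of degree
$a-1$ in $x_1$, and satisfies $f(x_1,0)=x_1^a$. Its discriminant $\Delta(x_2)$
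has the same leading term as that of $f_0$, of degree $b(a-1)$. By Teissier's
formula \cite[Ch.~II, 1.2]{Te},
$$
{\rm ord}_0\,\Delta=(f,\partial_1f)_0=\mu(f)+(f,x_2)_0-1\ge b(a-1)\,.
$$
So $\Delta$ is a monomial. Put $x_2=z^N$ with $N=a!$. The roots
$\eta_1,\dots,\eta_a$ of $f$ in $x_1$ are then polynomials in $z$, with leading
terms $c_iz^{Nb/a}$, where the $c_i$ are the roots of $c^a+1$. Their differences
vanish only at $z=0$, so they are monomials. Since $\sum\eta_i=0$, we get
$\eta_i=c_iz^{Nb/a}$. Thus $f=f_0$, a contradiction which proves the claim.

Near $f_0$, the cycle $X\cdot J'$ is therefore an effective divisor
$\sum n_iY_i$ in $J^\le$, and $Y$ is one of its components. Restricting to the
fixed point $f_0$, we find
$$
[X](1;-1/a,-1/b)=\Big(\prod_{x^\beta\in J'\cap J_+}w_\beta\Big)
\sum_i n_i\chi_i\,,
$$
where $\chi_i$ is the weight of the equation of $Y_i$. All weights of $J^\le$
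are nonpositive, so $\chi_i\le0$. The equation of $Y$ vanishes on $J_0$, so its
weight is negative. \qed

\noindent{\bf Proof of Theorem \ref{class}.}

\smallskip

{\it Sufficiency.} In case (i) all $w_\beta$ are nonnegative, and Theorem
\ref{main} applies.

In cases (ii) and (iii) take $u=1$ and $k$ large, and let $s\in\{1,2\}$ be the
number of negative terms among $y_1,\dots,y_n$. By continuity, we may assume
that $y_{s+1}<\dots<y_n$ are positive and rational, and that no monomial of
$J_0$ involves $x_{s+1},\dots,x_n$. Then $\lambda$ acts on every cell $C_I$
with positive weights, namely $y_i-y_j$ for $j<i$, and $1+y_i+y_j$. Let
$J_0^\circ\subset J_0$ be the dense open set of polynomials in
$x_1,\dots,x_s$ which have an isolated critical point and contain a pure power
of each of these variables.

Fix $I$, put $r=\ell(I)$, and use the $x_i$, $i\in I$, as coordinates on each
$K$ of the form (\ref{cell}). Let $f_0\in J_0^\circ$, and let $h$ be obtained
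from $f_0$ by setting $x_i=0$ for $i\notin I$. We claim that {\it every
monomial of negative weight in the $x_i$, $i\in I$, lies in
$\gm_r\cdot(\partial h)$.}

Give $x_i$ the degree $-y_i$ for $i\le s$. The part of such a monomial in the
variables $x_i$, $i\in I$, $i\le s$, has degree greater than $1$. In these
variables $h$ is quasihomogeneous of degree $1$, with an isolated critical
point. The top degree of its Milnor algebra is less than $1$ if there is one
variable, and is $2-2/3-2/b\le1$ if there are two. The partial derivatives of
$h$ have degree less than $1$, and the claim follows.

Consider the map
$$
\Phi:C_I\times J^\ge\to E_r\,,\qquad(L(K,q),f)\mapsto q+f|_K\,.
$$
The image of its differential at $(L_I,f_0)$ contains all monomials of
nonnegative weight. By the claim, $\Phi$ is transverse at this point to the
orbit of $h$ under coordinate changes. Lemmas \ref{red} and \ref{trans} show
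that $\Sigma_r$ is invariant, and is empty or of pure codimension $d$. Hence
$\Phi^{-1}(\Sigma_r)=\Sigma\cap(C_I\times J^\ge)$ has codimension at least $d$
near $(L_I,f_0)$.

Every component of $\Sigma\cap(C_I\times(J_0^\circ+J_+))$ is closed and
$\lambda$-invariant, so it contains a point $(L_I,f_0)$ with
$f_0\in J_0^\circ$. Thus all these components have codimension at least $d$.
Take $f_0$ general and put $F=f_0+J_+$. Then, for all $I$,
$$
\dim\big(\Sigma\cap(C_I\times F)\big)\le|I|+\dim F-d\,.
$$
It follows that the effective cycle $\pr_*[Y_I]$ meets $F$ properly. So the
value of $\gamma_I$ is the $\lambda$-equivariant class of an effective cycle
in $F$. The weights of $F$ are positive, and (\ref{grob}) shows that this
value is nonnegative.

\smallskip

{\it Necessity.} Let the sequence be positive. By (\ref{Ak}),
$\Pi_d(y_1)\ge0$ for all $d\ge2$. If all the factors $u+jy_1$, $j\ge3$, are
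nonnegative, we are in case (i). Otherwise the first negative factor must be
preceded by a zero factor. Then $u>0$, and after scaling we have $u=1$ and
$y_1=-1/a_1$ for an integer $a_1\ge3$.

Suppose that $y_i=-1/a_i$ for $i<l$, with integers $a_1<\dots<a_{l-1}$, and
that $y_l<0$. For $d\ge a_{l-1}$, the polynomial $\Pi_d$ vanishes at
$y_1,\dots,y_{l-1}$. So (\ref{Ak}) gives
$$
\gamma_{(l)}=a_1\cdots a_{l-1}
\prod_{3\le j\le d+1,\ j\ne a_1,\dots,a_{l-1}}(1+jy_l)\,.
$$
The factors with $j<a_{l-1}$ are positive, and those with $j$ large are
negative. As before, one factor must vanish. Thus $y_l=-1/a_l$ for an integer
$a_l>a_{l-1}$.

If $y_2\ge0$, we are in case (ii). Suppose that $y_2<0$. For a class
$\Sigma[X]$ with $r=2$, formula (\ref{loc}) gives $\gamma_{21}=[X](1;y_1,y_2)$.
By Lemma \ref{neg}, we must have $1/a_1+1/a_2\ge1/2$. Hence $a_1=3$ and
$a_2\in\{4,5,6\}$.

It remains to exclude $y_3<0$. In that case $4\le a_2<a_3$, and we take $X$
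from Lemma \ref{neg} for the pair $(a_2,a_3)$. The germ $x_1^3$ has weight zero
and does not lie in $X$. Restricting to this fixed point gives
$[X](1;y_1,y_i)=0$ for $i=2,3$. Now (\ref{loc}) yields
$$
\gamma_{32}=\frac{[X](1;y_2,y_3)}{(y_2-y_1)(y_3-y_1)}<0\,,
$$
a contradiction. \qed

\section{Examples}\label{examples}

\begin{example}\rm
The polynomials listed in \cite[Sect.~11]{MPW2} take the following form, as
predicted by Theorem \ref{main}. We write $\Omega_I$ for $[\Omega_I]$.
$$
\begin{aligned}
A_3:\quad&3\Omega_2+w_3\Omega_1\,,\\
A_4:\quad&12\Omega_3+3\Omega_{21}+(4w_3+3w_4)\Omega_2+w_3w_4\Omega_1\,,\\
D_5:\quad&6\Omega_{31}+4w_3\Omega_{21}\,,\\
A_5:\quad&60\Omega_4+27\Omega_{31}+(13w_3+3w_5)\Omega_{21}
+(20w_3+15w_4+12w_5)\Omega_3\\
&+(5w_3w_4+4w_3w_5+3w_4w_5)\Omega_2+w_3w_4w_5\Omega_1\,.
\end{aligned}
$$
With independent parameters, the coefficient $\gamma_{21}$ of $A_5$ is
$16u+27(y_1+y_2)$. In the $E_6$-basis $(1;-1/3,-1/4,0,\dots)$ of Theorem
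\ref{class} it equals $1/4$.
\end{example}

\begin{example}\rm
In \cite[Sect.~9]{MPW2} it is shown that positivity forces $1\le c\le3$ for a
Thom polynomial of the form $3\widetilde Q_2+c\,t\,\widetilde Q_1$. The
coefficient $\gamma_{(1)}$ of this class at $(v_1,v_2)=(1,0)$ is $c-1$. For
$d=2$, Theorem \ref{range} allows both $(1,0)$ and $(-1,0)$. So positivity
alone now gives the true value $c=1$.
\end{example}

\begin{example}\rm
For $A_{d+1}$, we have $\gamma_I\ne0$ for every $I\subset\rho$ with
$1\le|I|\le d$. To see this, choose numbers $c_i$ such that the sums
$c_a+c_b$, $a\le b$, are distinct. Take local coordinates $z$ whose first axis
is the curve $x_i=te^{c_it}$, and put $h=z_1^{d+2}+z_2^2+\dots+z_n^2$. The
space $T_h\Sigma_n=\gm\cdot(\partial h)$ consists of the elements of $\gm^2$
which vanish to order at least $d+2$ on this curve. The monomial $x_ax_b$
restricts to $t^2e^{(c_a+c_b)t}$. By Vandermonde's determinant, any $d$ or
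fewer of these functions are linearly independent modulo $t^{d+2}$. So Theorem
\ref{support}(a) applies. In particular, for $n\ge d$ every $\widetilde Q_I$
of degree $d$ occurs in the Lagrangian Thom polynomial of $A_{d+1}$.
\end{example}

\end{document}
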